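\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}[Prop]{Lemma}
\newtheorem{TheoPrinc}{Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Prop]{Remark}

\def\emptyset{\varnothing}
\def\RR{\mathbb{R}}
\def\RRd{\mathbb{R}^d}
\def\F{\mathcal{F}}
\def\Ln{\Lambda_n}
\def\Lm{\Lambda_m}
\def\g{\omega}
\def\gD{\omega_{\Delta}}
\def\gDc{\omega_{\Delta^c}}
\def\HD{H_{\Delta}}
\def\Pbarn{\bar{P}_n}
\def\leb{\lambda^d}
\def\ind{\mathbf{1}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{A short existence proof for Gibbs point processes with stable
infinite range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dereudre and Vasseur proved that every stable and intensity regular energy
function admits a stationary Gibbs point process with finite intensity. We
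give a short and self-contained proof of their theorem under the same two
assumptions. Specific entropy is not used. Stability bounds the finite volume
Gibbs measure by a multiple of a Poisson process, and Jensen's inequality
turns this bound into the compactness we need. The DLR equations are then
derived from a balance identity whose coefficients are bounded Lipschitz
functions of the local energy. This identity involves no partition function,
and a single estimate carries it to the limit, without any truncation.

\bigskip
\noindent{\it Key words: DLR equations, Ruelle equation, detailed balance,
stability, local convergence.}
\end{abstract}

\section{Introduction}

Gibbs point processes are the basic model for interacting random points, both
in statistical mechanics and in spatial statistics. In a bounded window such
a process is given by an explicit density. In the whole space it is only
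specified through its conditional laws, and its existence has to be proved.
This paper gives an elementary proof of a general existence theorem for
interactions of infinite range.

The model is determined by an energy function $H$ on finite configurations.
In a bounded set $\Lambda\subset\RRd$ one considers the probability measure
\begin{equation*}
P_\Lambda\propto e^{-H}\pi_\Lambda,
\end{equation*}
where $\pi_\Lambda$ is the Poisson process of unit intensity in $\Lambda$.
An existence proof has two tasks: to produce a limit as $\Lambda$ grows, and
to show that this limit solves the Dobrushin--Lanford--Ruelle (DLR)
equations. Ruelle \cite{Ruelle70} carried out both for superstable and
regular pair potentials. Later, the compactness of the level sets of the
specific entropy, due to Georgii and Zessin \cite{GZ93}, was used for the
first task in \cite{GH96,Der09,DDG12,RZ20}, for interactions with finite or
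random finite range. Dereudre and Vasseur \cite{DV20} extended this method to
infinite range. They assume only that $H$ is {\bf Stable} and {\bf Intensity
Regular}; the latter means that the influence of distant points is small in
mean, uniformly over processes whose intensity is below a given bound.

To our knowledge, theirs is the only proof available in this generality. For
the first task it periodizes the finite volume measures, computes their
specific entropy, applies the theorem of \cite{GZ93}, and returns to a non
periodic sequence by a lemma of \cite{Der09}. For the second it approximates
the DLR kernel in six steps. The kernel is a ratio of two integrals of
$e^{-\HD}$, where $\HD$ is the local energy, and the error made by localizing
it is exponential in the number of points. That number must therefore be
truncated, in the numerator and in the denominator. A similar chain of
approximations appears in recent work on related models \cite{CRC26}.

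We shorten both parts. For the first, we apply Jensen's inequality to the
pointwise bound of $P_\Lambda$ by a Poisson process. This controls at once
the intensity and the probability of rare local events. For the second, we
never approximate the kernel. We use the DLR equations in Ruelle's linear
form and multiply both sides by the weight
\begin{equation*}
\frac{\min(1,e^{\HD(\g)})}{1+|\gD|},
\end{equation*}
where $|\gD|$ is the number of points in the window $\Delta$. The numerator
replaces the Boltzmann factor by two bounded Lipschitz functions of $\HD$,
one on each side. The denominator absorbs the number of points. The weighted
equation passes to the limit directly, and since the weight is positive it
can be removed afterwards.

Several ingredients are classical, although we prove them where they are
needed. The averaged measures $\Pbarn$ below are those of \cite{Der09,DV20}.
Our use of Jensen's inequality is an elementary form of the entropy argument
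in \cite{GZ93} and \cite[Chapter 15]{Georgii11}, and the construction of the
limit follows the local equicontinuity criterion of
\cite[Chapter 4]{Georgii11}. The linear equation comes from \cite{Ruelle70},
and its equivalence with the DLR equations is in \cite{NZ79}; see also
\cite[Section 2]{Betsch23}. Limits are taken in a linear equation, the
Georgii--Nguyen--Zessin identity, in \cite{Jansen19} for non-negative pair
potentials and in \cite{Betsch23} under integrability conditions. The factor
$\min(1,e^{\HD})$ is the acceptance probability of Metropolis et al.\
\cite{MRRTT53}. Our contribution is to take the limit in the weighted
equation, where no integrability of $e^{-\HD}$ is required, and to combine
this with the direct compactness bound. The only general tools we quote are
Kolmogorov's extension theorem and the existence of a generalized limit.

Section \ref{s.not} sets up the framework and states the theorem. Section
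\ref{s.ex} recalls some interactions to which it applies. The proof is in
Section \ref{s.proof}.

\section{Notation and result}\label{s.not}

All sets and functions are assumed measurable, and $\leb$ is the Lebesgue
measure on $\RRd$. We follow the setting of \cite{DV20}.

\subsection{Finite volume}

Let $\Omega$ be the set of locally finite subsets of $\RRd$ and $\Omega_f$
the set of finite ones. We write $\g_\Lambda=\g\cap\Lambda$,
$\eta\g=\eta\cup\g$, $\tau_u\g=\g+u$, and $|\g|$ for the number of points of
$\g$. The maps $\g\mapsto|\g_D|$ generate the $\sigma$-field $\F$, and those
with $D\subset\Lambda$ generate $\F_\Lambda$. An event or a function is
\emph{local} if it is $\F_\Lambda$-measurable for some bounded $\Lambda$.
The local events form an algebra which generates $\F$.

A point process is a probability measure $Q$ on $(\Omega,\F)$. It is
\emph{stationary} if it is invariant under every $\tau_u$. It has
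\emph{bounded intensity} if
\begin{equation*}
\xi(Q)=\sup_{0<\leb(D)<\infty}\frac{E_Q[|\g_D|]}{\leb(D)}
\end{equation*}
is finite. For stationary $Q$, the number $\xi(Q)$ is the usual intensity.

For bounded $\Lambda$, the Lebesgue--Poisson measure $L_\Lambda$ on $\Omega$
is given by
\begin{equation*}
\int f\,dL_\Lambda=f(\emptyset)+\sum_{k\ge1}\frac1{k!}\int_{\Lambda^k}
f(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .
\end{equation*}
Its total mass is $e^{\leb(\Lambda)}$. For $\Delta\subset\Lambda$, the
restriction of $L_\Lambda$ to $\{\gD=\emptyset\}$ is
$L_{\Lambda\setminus\Delta}$, so $L_\Lambda$ increases with $\Lambda$.
Moreover
\begin{equation}\label{e.product}
\int f\,dL_\Lambda=\iint f(\eta\g)\,L_\Delta(d\eta)\,
L_{\Lambda\setminus\Delta}(d\g).
\end{equation}
The Poisson process of intensity $z>0$ is denoted by $\pi^z$. Its points in
$\Lambda$ have the law
$\pi^z_\Lambda(d\g)=e^{-z\leb(\Lambda)}z^{|\g|}L_\Lambda(d\g)$, and we drop
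the superscript when $z=1$.

\begin{Defi}
An \emph{energy function} is a translation invariant map
$H:\Omega_f\to\RR\cup\{+\infty\}$ with $H(\emptyset)<\infty$ which is
\emph{hereditary}: every subset of a configuration of finite energy has
finite energy. It satisfies {\bf [Stable]} if, for some $A\le0$,
\begin{equation*}
H(\g)\ge A|\g|,\qquad \g\in\Omega_f .
\end{equation*}
\end{Defi}

\begin{Defi}
For a stable energy function and a bounded set $\Lambda$, the \emph{finite
volume Gibbs measure} is
\begin{equation*}
P_\Lambda=\frac1{Z_\Lambda}e^{-H}L_\Lambda,\qquad
Z_\Lambda=\int e^{-H}dL_\Lambda .
\end{equation*}
\end{Defi}

Stability gives $Z_\Lambda<\infty$, and the empty configuration gives
$Z_\Lambda\ge e^{-H(\emptyset)}$. We call $\g\in\Omega$ \emph{admissible} if
$H(\g_\Lambda)<\infty$ for every bounded $\Lambda$. By heredity it suffices
to check this along a sequence of cubes increasing to $\RRd$, and subsets of
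admissible configurations are admissible. Each $P_\Lambda$ is carried by
admissible configurations.

\subsection{Infinite volume}

We use the conventions $\infty-\infty=0$ and $0\cdot\infty=0$. Given a
bounded set $\Delta$ and bounded sets
$\Delta\subset\Delta_0\subset\Delta_1\subset\cdots$ with union $\RRd$, put
\begin{equation*}
\HD^l(\g)=H(\g_{\Delta_l})-H(\g_{\Delta_l\setminus\Delta}).
\end{equation*}
This is a local function, and by heredity it takes its values in
$\RR\cup\{+\infty\}$.

\begin{Defi}\label{d.IR}
An energy function satisfies {\bf [Intensity Regular]} if for every bounded
$\Delta$ there are sets $(\Delta_l)$ as above, non-negative functions
$(G^l_\Delta)$, a summable sequence $(\alpha_l)$ in $\RR_+$ and an increasing
function $\psi:\RR_+\to\RR_+$ such that, for all $l\ge0$,
\begin{equation}\label{e.IR}
\big|\HD^{l+1}(\g)-\HD^l(\g)\big|\le|\gD|\,G^l_\Delta(\gDc)
\end{equation}
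whenever $\gDc$ is admissible, and
\begin{equation*}
E_Q\big[G^l_\Delta(\gDc)\big]\le\alpha_l\,\psi(\xi(Q))
\end{equation*}
for every point process $Q$ with bounded intensity.
\end{Defi}

The \emph{local energy} is $\HD(\g)=\lim_l\HD^l(\g)$ when this limit exists
in $\RR\cup\{+\infty\}$. We set $\HD(\g)=0$ otherwise. Note that $\HD(\g)=0$
if $\gD=\emptyset$, and that
\begin{equation}\label{e.finite}
H(\g)=H(\gDc)+\HD(\g),\qquad\g\in\Omega_f .
\end{equation}
Let $C_l(\g)=\sum_{j\ge l}G^j_\Delta(\gDc)$, a function of $\gDc$ only. If
$\gDc$ is admissible and $C_l(\g)<\infty$, then by \eqref{e.IR} the terms
$\HD^j(\g)$, $j\ge l$, are either all infinite or form a real Cauchy
sequence. In both cases the limit exists and
\begin{equation}\label{e.approx}
\big|\HD(\g)-\HD^l(\g)\big|\le|\gD|\,C_l(\g).
\end{equation}
For every $Q$ with bounded intensity we also have
\begin{equation}\label{e.tail}
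E_Q[C_l]\le\psi(\xi(Q))\sum_{j\ge l}\alpha_j .
\end{equation}

\begin{Rema}
Two points are left tacit in \cite{DV20}. First, the sets $\Delta_l$ have to
be bounded for $\HD^l$ to make sense, and they are meant to exhaust $\RRd$,
since \eqref{e.finite} is used there. We need exhaustion only through
\eqref{e.finite}. Second, no convention is fixed there for infinite energies.
We take the least demanding one: \eqref{e.IR} is imposed only for admissible
$\gDc$, and it holds automatically when both energies are infinite.
\end{Rema}

\begin{Defi}
A point process $P$ with bounded intensity, carried by admissible
configurations, is a \emph{Gibbs point process} for $H$ if for every bounded
$\Delta$ the quantity
$Z_\Delta(\gDc)=\int e^{-\HD(\eta\gDc)}\pi_\Delta(d\eta)$ lies in
$(0,\infty)$ for $P$-almost every $\g$, and if for every bounded function $f$
\begin{equation}\label{e.DLR}
\int f\,dP=\iint f(\eta\gDc)\,\frac{e^{-\HD(\eta\gDc)}}{Z_\Delta(\gDc)}\,
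\pi_\Delta(d\eta)\,P(d\g).
\end{equation}
\end{Defi}

These are the DLR equations. For such a $P$, we have $C_0<\infty$ almost
surely by \eqref{e.tail}, so the arbitrary value given above to $\HD$ plays
no role in them.

\begin{TheoPrinc}[Dereudre and Vasseur \cite{DV20}]\label{t.main}
Let $H$ be an energy function satisfying {\bf [Stable]} and {\bf [Intensity
Regular]}. Then $H$ admits a stationary Gibbs point process with finite
intensity.
\end{TheoPrinc}

\section{Examples}\label{s.ex}

The following examples are taken from \cite{DV20} and are not used in the
proof. In each of them $H$ is assumed stable.

\paragraph{Finite range.} If points at distance more than $r$ from $\Delta$
do not affect the local energy in $\Delta$, let $\Delta_0$ contain all points
within distance $r$ of $\Delta$. Then \eqref{e.IR} holds with
$G^l_\Delta=0$.

\paragraph{Pair potentials.} Let
$H(\g)=\sum_{\{x,y\}\subset\g}\phi(\|x-y\|)$, where $\phi$ may take the value
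$+\infty$ and
\begin{equation*}
\sum_{l\ge l_0}l^{d-1}\sup_{[l,l+1]}|\phi|<\infty
\end{equation*}
for some integer $l_0\ge1$. Choose an integer $r$ with $\Delta\subset B(0,r)$
and set $\Delta_l=B(0,r+l_0+l)$. Let $s_l$ be the supremum of $|\phi|$ on
$[l_0+l,\,l_0+l+2r+1]$. Going from $\HD^l$ to $\HD^{l+1}$ adds the pairs with
one point in $\Delta$ and one in $\Delta_{l+1}\setminus\Delta_l$. Definition
\ref{d.IR} is therefore met with
\begin{equation*}
G^l_\Delta(\gDc)=s_l\,|\g_{\Delta_{l+1}\setminus\Delta_l}|,\qquad
\alpha_l=s_l\,\leb(\Delta_{l+1}\setminus\Delta_l),\qquad\psi(t)=t.
\end{equation*}

\paragraph{Multi-body interactions.} The theorem does not require any
decomposition of $H$ into potentials. An example of infinite range is the
cloud interaction, in which every point interacts with the union of the balls
of a fixed radius centred at the points; see \cite[Section 3]{DV20}.

\section{Proof of the theorem}\label{s.proof}

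\subsection{Construction of the limiting process}

This part does not use {\bf [Intensity Regular]}. For $n\ge0$ let
$\Ln=(-2^n,2^n]^d$ and $P_n=P_{\Ln}$. Since $H$ is translation invariant,
$P_n\circ\tau_u^{-1}=P_{\Ln+u}$. We average these translates:
\begin{equation*}
\Pbarn=\frac1{\leb(\Ln)}\int_{\Ln}P_{\Ln+u}\,du .
\end{equation*}

Put $z=e^{-A}$ and $c=H(\emptyset)+2^dz$. Stability says that
$e^{-H(\g)}\le z^{|\g|}$, and also that $H(\emptyset)\ge0$. Using
$Z_{\Ln}\ge e^{-H(\emptyset)}$ and $L_{\Ln}\le L_{\Lambda_{n+1}}$, we get the
inequality between measures
\begin{equation*}
P_n\le e^{H(\emptyset)}z^{|\g|}L_{\Lambda_{n+1}}
\le e^{c\leb(\Ln)}\,\pi^z_{\Lambda_{n+1}} .
\end{equation*}
By Jensen's inequality, every $\F_{\Lambda_{n+1}}$-measurable function
$F\ge0$ thus satisfies
\begin{equation}\label{e.jensen}
E_{P_n}[F]\le\log E_{P_n}[e^F]\le c\leb(\Ln)+\log E_{\pi^z}[e^F].
\end{equation}

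\begin{Lemm}\label{l.bounds}
Let $\xi_0=c+z(e-1)$. Then $\xi(\Pbarn)\le\xi_0$ for all $n$. Moreover, for
$m\le n$, $B\in\F_{\Lm}$ and $t>0$,
\begin{equation}\label{e.equi}
\Pbarn(B)\le\frac{c\leb(\Lm)+e^t\pi^z(B)}{t}.
\end{equation}
\end{Lemm}

\begin{proof}
Taking $F=|\g_{\Ln}|$ in \eqref{e.jensen} gives
$E_{P_n}[|\g|]\le\xi_0\leb(\Ln)$. Hence, for every $D$,
\begin{equation*}
E_{\Pbarn}[|\g_D|]=\frac1{\leb(\Ln)}E_{P_n}\Big[\sum_{x\in\g}\int_{\Ln}
\ind_D(x+u)\,du\Big]\le\xi_0\leb(D).
\end{equation*}

Next, split $\Ln$ into $K=\leb(\Ln)/\leb(\Lm)$ disjoint cubes $\Lm+u_i$. For
$v\in\Lm$ let $S_v(\g)=\sum_{i=1}^K\ind_B(\tau_{v+u_i}\g)$, so that
\begin{equation*}
\Pbarn(B)=\frac1{\leb(\Lm)}\int_{\Lm}\frac{E_{P_n}[S_v]}{K}\,dv .
\end{equation*}
The $i$-th term of $S_v$ depends only on the points in $\Lm-v-u_i$. These
cubes are disjoint and contained in $\Lambda_{n+1}$. Under $\pi^z$ the
variable $S_v$ is therefore binomial with parameters $K$ and $p=\pi^z(B)$,
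and \eqref{e.jensen} with $F=tS_v$ gives
\begin{equation*}
t\,E_{P_n}[S_v]\le c\leb(\Ln)+K\log(1-p+pe^t)
\le K\big(c\leb(\Lm)+pe^t\big).\qedhere
\end{equation*}
\end{proof}

Fix a generalized limit, that is, a linear functional $\Lim$ on bounded real
sequences such that $\liminf x_n\le\Lim_n x_n\le\limsup x_n$. It exists by
the Hahn--Banach theorem.

\begin{Prop}\label{p.limit}
There is a stationary point process $P$, carried by admissible
configurations and with $\xi(P)\le\xi_0$, such that for every bounded local
function $f$
\begin{equation}\label{e.limit}
E_P[f]=\Lim_n E_{\Pbarn}[f].
\end{equation}
\end{Prop}

\begin{proof}
On local events, $P(B)=\Lim_n\Pbarn(B)$ defines a finitely additive
probability, which inherits the bound \eqref{e.equi}. If
$B_k\downarrow\emptyset$ in $\F_{\Lm}$, then letting first $k$ and then $t$
go to infinity in this bound shows that $P(B_k)\to0$. So $P$ is countably
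additive on each $\F_{\Lm}$. Now $\Omega$ is the product of the standard
Borel spaces of configurations in $\Lambda_0$,
$\Lambda_1\setminus\Lambda_0$, $\Lambda_2\setminus\Lambda_1,\dots$ By
Kolmogorov's theorem \cite[Chapter 6]{Kallenberg02}, consistent probability
measures on the finite partial products of such spaces extend to the full
product. Hence $P$ extends to a probability measure on $\F$. Uniform
approximation by simple functions gives \eqref{e.limit}.

For a local event $B$ and $v\in\RRd$,
\begin{equation*}
\big|\Pbarn(\tau_v^{-1}B)-\Pbarn(B)\big|
\le\frac{\leb\big(\Ln\triangle(\Ln+v)\big)}{\leb(\Ln)}\longrightarrow0,
\end{equation*}
so $P$ is stationary. The local events $\{H(\g_{\Lm})=\infty\}$ are null for
every $\Pbarn$, hence for $P$. Finally, \eqref{e.limit} gives
$E_P[\min(|\g_D|,k)]\le\xi_0\leb(D)$ for bounded $D$ and every $k$, and
$\xi(P)\le\xi_0$ follows by monotone convergence.
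\end{proof}

\subsection{The DLR equations}

Fix a bounded set $\Delta$. For a function $f\ge0$ define
\begin{equation*}
Rf(\g)=\ind_{\{\gD=\emptyset\}}\int f(\eta\g)\,L_\Delta(d\eta).
\end{equation*}
If $f$ is local then so is $Rf$, and
$\|Rf\|_\infty\le e^{\leb(\Delta)}\|f\|_\infty$. We say that a point process
$Q$ solves the \emph{Ruelle equation} if
\begin{equation}\label{e.ruelle}
E_Q[f]=E_Q\big[R(fe^{-\HD})\big]\qquad\text{for all }f\ge0 .
\end{equation}
For $\Lambda\supset\Delta$, the measure $P_\Lambda$ solves it. Indeed, by
\eqref{e.product} and \eqref{e.finite},
\begin{equation*}
E_{P_\Lambda}[f]=\int\Big(\int f(\eta\g)e^{-\HD(\eta\g)}L_\Delta(d\eta)\Big)
\frac{e^{-H(\g)}}{Z_\Lambda}\,L_{\Lambda\setminus\Delta}(d\g),
\end{equation*}
and the outer measure is the restriction of $P_\Lambda$ to
$\{\gD=\emptyset\}$. We now show that the process $P$ of Proposition
\ref{p.limit} solves it as well.

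\paragraph{Step 1. A bounded form of the equation.} Put
\begin{equation*}
a(\g)=\frac{\min(1,e^{\HD(\g)})}{1+|\gD|},\qquad
b(\g)=\frac{\min(1,e^{-\HD(\g)})}{1+|\gD|}.
\end{equation*}
Then $0<a\le1$, $0\le b\le1$ and $b=ae^{-\HD}$ everywhere, including where
$\HD=+\infty$. Fix a local event $B$ and let
\begin{equation*}
\Phi=\ind_Ba-R(\ind_Bb).
\end{equation*}
This function is bounded by $M=1+e^{\leb(\Delta)}$. Equation
\eqref{e.ruelle} with $f=\ind_Ba$ says that $E_{P_\Lambda}[\Phi]=0$ whenever
$\Lambda\supset\Delta$. The proportion of $u\in\Ln$ for which
$\Ln+u\supset\Delta$ tends to one, so
\begin{equation}\label{e.zero}
E_{\Pbarn}[\Phi]\longrightarrow0 .
\end{equation}

\paragraph{Step 2. Passage to the limit.} Define $a_l$, $b_l$ and $\Phi_l$ by
the same formulas with $\HD^l$ in place of $\HD$. They are bounded and local.
The maps $h\mapsto\min(1,e^{\pm h})$ are $1$-Lipschitz, so \eqref{e.approx}
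gives $|a-a_l|\le C_l$ and $|b-b_l|\le C_l$ whenever $\gDc$ is admissible.
(There is nothing to prove where $C_l=\infty$.) Since $C_l$ does not depend
on the points in $\Delta$, it follows that
\begin{equation*}
|\Phi-\Phi_l|\le MC_l
\end{equation*}
on admissible configurations. By \eqref{e.tail}, for $Q=P$ and for every
$Q=\Pbarn$,
\begin{equation*}
E_Q\big[|\Phi-\Phi_l|\big]\le\delta_l:=M\psi(\xi_0)\sum_{j\ge l}\alpha_j .
\end{equation*}
Applying \eqref{e.limit} to $\Phi_l$ and then using \eqref{e.zero}, we obtain
\begin{equation*}
\big|E_P[\Phi]\big|\le\Big|\Lim_nE_{\Pbarn}[\Phi_l]\Big|+\delta_l
\le\Big|\Lim_nE_{\Pbarn}[\Phi]\Big|+2\delta_l=2\delta_l .
\end{equation*}
As $\delta_l\to0$, we have $E_P[\Phi]=0$.

The finite measures $B\mapsto E_P[\ind_Ba]$ and $B\mapsto E_P[R(\ind_Bb)]$
thus agree on local events, hence on $\F$. In other words
$E_P[ga]=E_P[R(gb)]$ for all $g\ge0$. The choice $g=f/a$ shows that $P$
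solves \eqref{e.ruelle}.

\paragraph{Conclusion.} It remains to normalize. For $f\ge0$ write
\begin{equation*}
Wf(\g)=\int f(\eta\gDc)\,e^{-\HD(\eta\gDc)}L_\Delta(d\eta),\qquad
Z=W1=e^{\leb(\Delta)}Z_\Delta(\gDc).
\end{equation*}
The term $\eta=\emptyset$ shows that $Z\ge1$. The Ruelle equation for $P$
reads $E_P[f]=E_P[\ind_{\{\gD=\emptyset\}}Wf]$. If $g\ge0$ depends only on
$\gDc$, then $Wg=Zg$, and so
\begin{equation}\label{e.outside}
E_P[g]=E_P\big[\ind_{\{\gD=\emptyset\}}Zg\big].
\end{equation}
With $g=1$ we see that $P(\gD=\emptyset,\,Z=\infty)=0$. With
$g=\ind_{\{Z=\infty\}}$ we then get $P(Z=\infty)=0$. Finally, for bounded
$f\ge0$, take $g=Wf/Z$ on $\{Z<\infty\}$ and $g=0$ elsewhere. Then
\eqref{e.outside} becomes
\begin{equation*}
E_P\Big[\frac{Wf}{Z}\Big]=E_P\big[\ind_{\{\gD=\emptyset\}}Wf\big]=E_P[f].
\end{equation*}
This is \eqref{e.DLR} for $f\ge0$, and the general case follows by linearity.
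Since $P$ does not depend on $\Delta$, Theorem \ref{t.main} is proved.\qed

\begin{Rema}
The factor $|\gD|$ in \eqref{e.IR} may be replaced by any local function
$\kappa_\Delta:\Omega\to[0,\infty)$ which does not depend on $l$, however
fast it grows. The proof is unchanged, except that $1+\kappa_\Delta$ replaces
$1+|\gD|$ in the denominators of $a$, $b$, $a_l$ and $b_l$.
\end{Rema}

\end{document}
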